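\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{defin}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\odiag}{\mathrm{odiag}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Sppone}{\mathrm{S}_{++}^{(1)}}
\newcommand{\Diagp}{\mathrm{Diag}_+}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\IRR}{\mathrm{IRR}_{\mathrm{PCG}}(K^\ast)}

\title[A short proof of sign recovery for PCGLASSO]{A Short Proof of Sign Recovery for the Partial Correlation Graphical LASSO}
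\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Partial Correlation Graphical LASSO (PCGLASSO) estimates a sparse precision matrix in a scale-invariant way, at the price of a nonconvex objective. Bogdan et al.\ (2025) showed that, in fixed dimension, an irrepresentability condition governs whether it recovers the signs of the true precision matrix. Their proof goes through matrix scaling, a uniqueness theorem, a general theory of pattern convergence, and convex geometry. We give a short proof that needs none of these. The stationarity equations and one Schur complement produce an asymptotically Gaussian vector that lies in the unit cube exactly when the estimator has no false edge. The argument works under finite fourth moments, covers every coordinate-wise minimizer, and gives the limiting probability explicitly. It also shows that the original statement must be qualified in two corner cases, for which we give counterexamples.
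\end{abstract}

\maketitle

\section{Introduction}

The graph of a Gaussian graphical model is the support of its precision matrix $K$. The Graphical LASSO (GLASSO) estimates this support by adding an $\ell_1$-penalty on the entries of $K$ to the negative log-likelihood \cite{FHT,YL}. The graph it returns depends on the units in which the variables are measured. Carter, Rossell and Smith \cite{CRS} removed this dependence by moving the penalty to the partial correlations $-K_{ij}/\sqrt{K_{ii}K_{jj}}$. The resulting estimator is the Partial Correlation Graphical LASSO (PCGLASSO).

The main theorem of Bogdan, Chojecki, Hejn\'y, Ko{\l}odziejek and Wallin \cite[Theorem~4]{BCHKW} describes when PCGLASSO finds the correct sign pattern. Here we derive it directly from the first-order conditions.

\subsection{Problem setup}

Fix $p$. Let $X^{(1)},X^{(2)},\ldots$ be independent copies of a centered random vector $X\in\R^p$ with finite fourth moments and positive definite covariance matrix $(K^\ast)^{-1}$. Put $S_n=n^{-1}\sum_{k=1}^n X^{(k)}(X^{(k)})^\top$. Centering the sample would change $S_n$ by $O_P(1/n)$, which affects nothing below.

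We write positive definite matrices as $K=DRD$, with $R$ in the set $\Sppone$ of positive definite matrices with unit diagonal and $D$ in the set $\Diagp$ of positive diagonal matrices. In particular, $K^\ast=D^\ast R^\ast D^\ast$. For a sample covariance matrix $S$ and parameters $\lambda>0$, $\alpha<1$, PCGLASSO minimizes
\begin{equation}\label{eq:objective}
F(R,D)=-\log\det(R)-2(1-\alpha)\log\det(D)+\tr(SDRD)+\lambda\|R\|_{1,\mathrm{off}}
\end{equation}
over $\Sppone\times\Diagp$, where $\|R\|_{1,\mathrm{off}}=\sum_{i\neq j}|R_{ij}|$. A \emph{coordinate-wise minimizer} is a pair that minimizes $F$ in each argument when the other is held fixed. Every global minimizer is one. If $S$ is positive definite, then a global minimizer exists, because the bound $\tr(SDRD)\geq\lambda_{\min}(S)\tr(D^2)$ makes the sublevel sets of $F$ compact.

As in \cite{BCHKW}, we take
\begin{equation}\label{eq:tuning}
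\lambda_n=\gamma n^{-1/2}\ \text{ with }\gamma>0,\qquad \alpha_n=o(n^{-1/2}).
\end{equation}
The matrix $S_n$ is positive definite with probability tending to one. On this event, let $\hat K_n=\hat D_n\hat R_n\hat D_n$ be any measurable choice of a coordinate-wise minimizer for $(S,\lambda,\alpha)=(S_n,\lambda_n,\alpha_n)$; elsewhere its value is irrelevant. The quantity of interest is
\[
P_n=\Prob\big(\sign(\hat K_n)=\sign(K^\ast)\big).
\]

\subsection{Literature review}

Irrepresentability conditions for the LASSO appear in \cite{MB,ZY,Zou}. Wainwright \cite{Wai} analyzed sign recovery by eliminating the active block from the optimality conditions and constructing a primal-dual witness. He also used the symmetry of the noise to bound the recovery probability by $1/2$ when the condition fails. The witness method was carried over to GLASSO in \cite{RWRY} and to stationary points of nonconvex problems in \cite{LW}.

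The regime \eqref{eq:tuning} goes back to Knight and Fu \cite{KF}. Since the sign function is discontinuous, the weak limit of the rescaled error does not by itself determine the limit of $P_n$. Hejn\'y, Wallin, Bogdan and Kos \cite{HWBK} proved convergence of patterns for polyhedral penalties in linear regression, together with a formula for the limiting recovery probability. Our formula \eqref{eq:limit} is its counterpart for PCGLASSO. Their theory was extended to general losses by empirical process methods in \cite{HWB}, and was recently applied to graphical SLOPE in \cite{GSLOPE}.

For PCGLASSO, existence and computation are studied in \cite{CM}. The only proof of sign recovery that we know is the one in \cite{BCHKW}, which has four stages. Bounds from matrix scaling give consistency (Theorem~1 and Lemma~3 there). A convexity estimate gives uniqueness for small penalties (Theorem~2). The theory of \cite{HWB} gives convergence of the error and of its sign pattern (Theorem~3). Finally, the limit problem is analyzed through subdifferentials, cones and relative interiors (Lemmas~11--15).

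Several of our ingredients are known, and we prove each of them in the form needed. The stationarity equation \eqref{eq:kkt} is \cite[Lemma~2]{BCHKW}, and the factorization behind Lemma~\ref{lem:irr} is in \cite[Lemma~12]{BCHKW}. Block elimination and the symmetry argument are as in \cite{Wai}. The criterion \eqref{eq:criterion} is the familiar condition for a LASSO solution to vanish. Combining an estimator with its subgradient to obtain an asymptotically normal statistic is the idea of the de-sparsified GLASSO \cite{JvdG}.

\subsection{Contribution of the paper}\leavevmode

\textbf{A direct proof}: Two observations replace the four stages above.
\begin{enumerate}
\item The diagonal of the stationarity equation and the inequality $(R^{-1})_{ii}\geq1$ bound $D$ from below. Consistency follows at once.
\item The estimator and its subgradient define a vector $Y_n$ such that there is no false edge if and only if $\|Y_n\|_\infty\leq1$. This vector is asymptotically an affine function of $S_n$.
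\end{enumerate}
The equivalence in (2) is exact, so the discontinuity of the sign causes no difficulty. It concerns the given minimizer, so there is no witness to construct and no need for uniqueness. The only limit theorems we use are the central limit theorem, Slutsky's lemma and the portmanteau lemma \cite[Chapter~2]{vdV}.

\textbf{Two corrections to the statement}: Read literally, \cite[Theorem~4]{BCHKW} is false in two corner cases. Its lower bound $1-e^{-c\gamma^2}$ can fail as $\gamma\to0$, and we determine exactly when it does. Its upper bound $1/2$ can fail if the irrepresentability value is exactly $1$ and $X$ is supported on a quadric. We prove both bounds in all remaining cases.

\subsection{Structure of the paper}

Section~\ref{sec:prop} states two lemmas and the theorem, and then gives the counterexamples. All proofs are in Appendix~\ref{sec:proofs}.

\subsection{Notation}

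The diagonal and off-diagonal parts of a matrix $A$ are $\diag(A)$ and $\odiag(A)=A-\diag(A)$. For vectors and matrices, $\|\cdot\|_\infty$ is the largest absolute entry. We identify $\R^{p\times p}$ with $\R^{p^2}$ by stacking columns, and write $A_{\mathbf t}$ for the vector of entries of $A$ indexed by $\mathbf t\subset\{1,\ldots,p\}^2$. A linear map $M$ on $\R^{p\times p}$ is then a $p^2\times p^2$ matrix with blocks $M_{\mathbf t\mathbf t'}$, and $M_{\mathbf t\mathbf t}^{-1}$ means $(M_{\mathbf t\mathbf t})^{-1}$.

The subdifferential $\partial\|R\|_{1,\mathrm{off}}$ consists of the symmetric matrices $Z$ with zero diagonal such that $\|Z\|_\infty\leq1$ and $Z_{ij}R_{ij}=|R_{ij}|$ for $i\neq j$. We let $\Delta(R)$ be the diagonal matrix of weighted degrees,
\[
\Delta(R)_{ii}=\sum_{j\neq i}|R_{ij}|,
\]
and put $\Delta^\ast=\Delta(R^\ast)$.

\section{Theoretical properties of the estimator}\label{sec:prop}

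\subsection{Stationarity and consistency}

The first lemma contains everything we use about the optimization problem.

\begin{lemma}\label{lem:kkt}
Let $(R,D)$ be a coordinate-wise minimizer of \eqref{eq:objective}, and let $K=DRD$. Then there is $Z\in\partial\|R\|_{1,\mathrm{off}}$ such that
\begin{equation}\label{eq:kkt}
K^{-1}-S=D^{-1}\big(\lambda Z-\lambda\Delta(R)+\alpha I_p\big)D^{-1}.
\end{equation}
Moreover,
\begin{equation}\label{eq:cons}
\|K^{-1}-S\|_\infty\leq\frac{\lambda p+|\alpha|}{1-\alpha}\,\|S\|_\infty.
\end{equation}
\end{lemma}

When $S$ is a correlation matrix, \eqref{eq:cons} removes the factor $p^2/\lambda_{\min}(S)$ from the bound of \cite[Lemma~3]{BCHKW}.

\subsection{The irrepresentability condition}

Let $\s=\{(i,j)\colon K^\ast_{ij}\neq0\}$, a set that contains the diagonal. We assume $\s^c\neq\emptyset$, since otherwise \eqref{eq:cons} already gives $P_n\to1$. Put $\Pi=\odiag(\sign(K^\ast))$ and $\Omega=(R^\ast)^{-1}$, and define two linear maps on $\R^{p\times p}$ by
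\[
\Gamma U=\Omega U\Omega,\qquad
\tilde\Gamma U=\odiag(\Omega U\Omega)+\tfrac12\diag(U\Omega+\Omega U).
\]
The matrix $\Gamma=\Omega\otimes\Omega$ is positive definite. The matrix $\tilde\Gamma$ and the next definition are those of \cite[Definition~1]{BCHKW}.

\begin{defin}
Let $v=\tilde\Gamma_{\s^c\s}\tilde\Gamma_{\s\s}^{-1}\Pi_{\s}$ and $\IRR=\|v\|_\infty$. The \emph{irrepresentability condition} is the inequality $\IRR<1$.
\end{defin}

\begin{lemma}\label{lem:irr}
The block $\tilde\Gamma_{\s\s}$ is invertible, and $v=\Gamma_{\s^c\s}\Gamma_{\s\s}^{-1}(\Pi-\Delta^\ast)_{\s}$.
\end{lemma}

Thus the PCGLASSO condition is the GLASSO condition for the matrix $R^\ast$, with the weighted degrees subtracted from the diagonal of the sign matrix.

\subsection{Sign recovery}

Elimination of the block $\s$ is the linear map
\[
T(A)=A_{\s^c}-\Gamma_{\s^c\s}\Gamma_{\s\s}^{-1}A_{\s},\qquad A\in\R^{p\times p}.
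\]
Let $G=(G_a)_{a\in\s^c}$ be a centered Gaussian vector with the same covariance matrix as $T(D^\ast XX^\top D^\ast)$. Neither $v$ nor the law of $G$ depends on $\gamma$.

Call an index $a\in\s^c$ \emph{degenerate} if both $|v_a|=1$ and $\Var(G_a)=0$. There is no such index when $\IRR<1$. There is also none when $X$ has a density, and so none in a Gaussian model. Indeed, for $a=(i,j)\in\s^c$, the quadratic form $x\mapsto T(xx^\top)_a$ contains $x_ix_j$ with coefficient $1$, so its level sets have Lebesgue measure zero.

\begin{thm}\label{thm:main}
Let the tuning parameters satisfy \eqref{eq:tuning}.
\begin{enumerate}
\item[(i)] If no index is degenerate, then
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}P_n=\Prob\big(\|v+G/\gamma\|_\infty\leq1\big).
\end{equation}
\item[(ii)] If $\IRR<1$, then for every $\gamma_0>0$ there is $c>0$, independent of $\gamma$, such that
\begin{equation}\label{eq:lower}
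\lim_{n\to\infty}P_n\geq1-e^{-c\gamma^2}\qquad\text{for all }\gamma>\gamma_0.
\end{equation}
One can take $\gamma_0=0$ if and only if $\Cov(G)$ has rank at most $2$.
\item[(iii)] If $\IRR\geq1$, then $\limsup_{n\to\infty}P_n\leq1/2$, except possibly when $\IRR=1$ and every index $a$ with $|v_a|=1$ is degenerate.
\end{enumerate}
\end{thm}

\subsubsection{Comparison with the original statement}

Theorem~4 of \cite{BCHKW} asserts \eqref{eq:lower} with $\gamma_0=0$, and asserts (iii) without the exception. The following examples show that neither qualification can be dropped.

\begin{example}[Small $\gamma$]
Let $X\sim\mathcal N_3(0,I_3)$. Then $\s$ is the diagonal, $v=0$ and $T(A)=A_{\s^c}$. The variables $G_{12},G_{13},G_{23}$ are independent and standard normal, and $G_{ji}=G_{ij}$. By \eqref{eq:limit},
\[
\lim_{n\to\infty}P_n=\Prob(|G_{12}|\leq\gamma)^3\leq\gamma^3.
\]
For any $c>0$, this is smaller than $1-e^{-c\gamma^2}$ when $\gamma$ is small.
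\end{example}

\begin{example}[A degenerate boundary case]\label{ex:boundary}
Let
\[
K^\ast=R^\ast=\frac14\begin{pmatrix}4&0&1&1\\0&4&1&1\\1&1&4&2\\1&1&2&4\end{pmatrix}=LL^\top,
\]
where $L$ is the lower triangular Cholesky factor. Let $\xi$ be uniformly distributed on the eight columns of $2L$ and $-2L$, and put $X=\Omega\xi$. Then $X$ is bounded and centered, its precision matrix is $K^\ast$, and $\IRR=1$. Nevertheless, with $\alpha_n=-n^{-3/4}$ we have $P_n\to1$ for every $\gamma>0$. The computation is in Section~\ref{sec:example}.
\end{example}

\appendix

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:kkt}}

\begin{proof}
Put $E=R^{-1}-DSD=D(K^{-1}-S)D$. Optimality in the off-diagonal entries of $R$ gives $\odiag(E)=\lambda Z$ for some $Z\in\partial\|R\|_{1,\mathrm{off}}$. Optimality in $D_{ii}$ gives $(DSDR)_{ii}=1-\alpha$, that is,
\[
\alpha=(ER)_{ii}=E_{ii}+\lambda\sum_{j\neq i}Z_{ij}R_{ij}=E_{ii}+\lambda\Delta(R)_{ii}.
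\]
Hence $E=\lambda Z-\lambda\Delta(R)+\alpha I_p$, which is \eqref{eq:kkt}.

In particular, $\|E\|_\infty\leq\lambda p+|\alpha|$ and $E_{ii}\leq\alpha$. The Cauchy--Schwarz inequality gives $(R^{-1})_{ii}\geq1/R_{ii}=1$, so
\[
D_{ii}^2S_{ii}=(R^{-1})_{ii}-E_{ii}\geq1-\alpha.
\]
Thus $\|D^{-1}\|_\infty^2\leq\|S\|_\infty/(1-\alpha)$, and \eqref{eq:cons} follows from \eqref{eq:kkt}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:irr}}

\begin{proof}
If $A=\Omega U\Omega$, then $U\Omega+\Omega U=R^\ast A+AR^\ast$. Therefore $\tilde\Gamma=(I+N)\Gamma$, where $N$ maps $A$ to the diagonal matrix with entries
\[
(NA)_{ii}=\tfrac12\sum_{j\neq i}R^\ast_{ij}(A_{ij}+A_{ji}).
\]
The matrix $NA$ is diagonal and depends only on the off-diagonal entries of $A$ indexed by $\s$. So $N$ vanishes outside the block $N_{\s\s}$, and $N^2=0$. It follows that $\tilde\Gamma_{\s^c\s}=\Gamma_{\s^c\s}$, and that $\tilde\Gamma_{\s\s}=(I+N_{\s\s})\Gamma_{\s\s}$ has the inverse $\Gamma_{\s\s}^{-1}(I-N_{\s\s})$. It remains to note that $N\Pi=\Delta^\ast$.
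\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Replacing $X$ by $D^\ast X$ and $D$ by $D(D^\ast)^{-1}$ changes \eqref{eq:objective} by a constant, and leaves $P_n$, $v$ and $G$ unchanged. We may therefore assume that $D^\ast=I_p$, so that $K^\ast=R^\ast$ and $\Cov(X)=\Omega$. We work on the event that $S_n$ is positive definite. Let $Z_n$ be the subgradient from Lemma~\ref{lem:kkt}, and define
\[
U_n=(\hat K_n-R^\ast)/\lambda_n,\qquad u_n=(U_n)_{\s^c},\qquad z_n=(Z_n)_{\s^c},\qquad Y_n=Hu_n+z_n.
\]
Here $H=\Gamma_{\s^c\s^c}-\Gamma_{\s^c\s}\Gamma_{\s\s}^{-1}\Gamma_{\s\s^c}$ is a Schur complement of $\Gamma$. It is positive definite, and block multiplication gives
\begin{equation}\label{eq:schur}
T(\Omega U\Omega)=HU_{\s^c}\qquad\text{for all }U\in\R^{p\times p}.
\end{equation}

\smallskip
\textbf{An exact criterion.} The vector $u_n$ has the same signs as $(\hat R_n)_{\s^c}$, so $u_n^\top z_n=\|u_n\|_1$. If $u_n=0$, then $\|Y_n\|_\infty=\|z_n\|_\infty\leq1$. If $u_n\neq0$, then
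\[
\|u_n\|_1\|Y_n\|_\infty\geq u_n^\top Y_n=u_n^\top Hu_n+\|u_n\|_1>\|u_n\|_1.
\]
Hence
\begin{equation}\label{eq:criterion}
(\hat K_n)_{\s^c}=0\quad\Longleftrightarrow\quad\|Y_n\|_\infty\leq1.
\end{equation}

\smallskip
\textbf{The limit of $Y_n$.} Put $W_n=(\Omega-S_n)/\lambda_n$. By the central limit theorem, $W_n=O_P(1)$ and $T(W_n)$ converges in distribution to $G/\gamma$. By \eqref{eq:cons}, $\hat K_n^{-1}=\Omega+O_P(\lambda_n)$. The matrices $K$, $R$ and $D^{-1}$ are smooth functions of $K^{-1}$, and $\Delta$ is Lipschitz, so
\[
U_n=O_P(1),\qquad\hat D_n^{-1}=I_p+O_P(\lambda_n),\qquad\Delta(\hat R_n)=\Delta^\ast+O_P(\lambda_n).
\]
The left side of \eqref{eq:kkt} equals $\lambda_n(W_n-\hat K_n^{-1}U_n\Omega)$. Dividing \eqref{eq:kkt} by $\lambda_n$ therefore gives
\begin{equation}\label{eq:linear}
\Omega U_n\Omega+Z_n-\Delta^\ast=W_n-\frac{\alpha_n}{\lambda_n}I_p+O_P(\lambda_n).
\end{equation}
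Since $\hat K_n\to K^\ast$ in probability, the signs of $\hat K_n$ on $\s$ are correct with probability tending to one. On that event $(Z_n)_{\s}=\Pi_{\s}$, so $T(Z_n-\Delta^\ast)=z_n-v$ by Lemma~\ref{lem:irr}. Applying $T$ to \eqref{eq:linear} and using \eqref{eq:schur}, we get
\begin{equation}\label{eq:Y}
Y_n=v+T(W_n)-\frac{\alpha_n}{\lambda_n}T(I_p)+O_P(\lambda_n).
\end{equation}
On the same event, sign recovery is equivalent to $(\hat K_n)_{\s^c}=0$. Thus \eqref{eq:criterion}, \eqref{eq:Y} and Slutsky's lemma yield
\begin{equation}\label{eq:key}
P_n=\Prob(\|Y_n\|_\infty\leq1)+o(1),\qquad Y_n\xrightarrow{\ d\ }Y:=v+G/\gamma.
\end{equation}
All three assertions follow from \eqref{eq:key}.

\smallskip
\textbf{Part (i).} If no index is degenerate, then each coordinate of $Y$ either has a density or is a constant different from $\pm1$. So $\Prob(\|Y\|_\infty=1)=0$, and the portmanteau lemma gives \eqref{eq:limit}.

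\smallskip
\textbf{Part (ii).} Here (i) applies. Let $\eta=1-\|v\|_\infty>0$, and let $\sigma^2>0$ bound the variances of the $G_a$. The union bound and the Gaussian tail bound give, for all $\gamma>0$,
\[
1-\lim_{n\to\infty}P_n\leq q(\gamma):=\Prob(\|G\|_\infty>\eta\gamma)\leq|\s^c|\,e^{-\eta^2\gamma^2/(2\sigma^2)}.
\]
Put $b=\eta^2/(4\sigma^2)$. There is $\gamma_1>\gamma_0$ such that $q(\gamma)\leq e^{-b\gamma^2}$ for $\gamma\geq\gamma_1$. For $\gamma\in[\gamma_0,\gamma_1]$ we have $q(\gamma)\leq q(\gamma_0)<1$, because $0$ lies in the support of $G$. So \eqref{eq:lower} holds for any $c\in(0,b]$ with $e^{-c\gamma_1^2}\geq q(\gamma_0)$.

For the last claim of (ii), let $r$ be the rank of $\Cov(G)$. The limit \eqref{eq:limit} lies between $\Prob(\|G\|_\infty\leq\eta\gamma)$ and $\Prob(\|G\|_\infty\leq2\gamma)$. Both are of exact order $\gamma^r$ as $\gamma\to0$, since $G$ has a positive continuous density on an $r$-dimensional subspace. As $1-e^{-c\gamma^2}\sim c\gamma^2$, the bound holds near $0$ for some $c>0$ if and only if $r\leq2$.

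\smallskip
\textbf{Part (iii).} Outside the exceptional case, some index $a$ with $|v_a|\geq1$ is not degenerate. The portmanteau lemma for closed sets gives
\[
\limsup_{n\to\infty}P_n\leq\Prob(|v_a+G_a/\gamma|\leq1).
\]
If $\Var(G_a)>0$, the right side is at most $\Prob(v_aG_a\leq0)=1/2$. If $\Var(G_a)=0$, then $|v_a|>1$ and the right side is $0$.
\end{proof}

\subsection{Proof of the claims in Example \ref{ex:boundary}}\label{sec:example}

\begin{proof}
The matrix $R^\ast$ is irreducibly diagonally dominant, hence positive definite. We have $\Cov(\xi)=LL^\top=R^\ast$, so $\Cov(X)=\Omega$. Here $\s^c=\{(1,2),(2,1)\}$, and
\[
H^{-1}=(\Gamma^{-1})_{\s^c\s^c}=(R^\ast\otimes R^\ast)_{\s^c\s^c}=I_2.
\]
By \eqref{eq:schur} with $U=R^\ast AR^\ast$, both coordinates of $T(A)$ equal $(R^\ast AR^\ast)_{12}$ whenever $A$ is symmetric. The diagonal entries of $\Delta^\ast$ are $\frac12,\frac12,1,1$, and multiplication gives
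\[
(R^\ast\Pi R^\ast)_{12}=\tfrac98,\qquad(R^\ast\Delta^\ast R^\ast)_{12}=\tfrac18,\qquad(R^\ast R^\ast)_{12}=\tfrac18.
\]
By Lemma~\ref{lem:irr}, $v=-T(\Pi-\Delta^\ast)=(-1,-1)^\top$, so $\IRR=1$.

The first two rows of $L$ are $(1,0,0,0)$ and $(0,1,0,0)$. Hence $(R^\ast XX^\top R^\ast)_{12}=\xi_1\xi_2=0$, and $T(S_n)=0$. Also $T(\Omega)=0$, because $R^\ast_{12}=0$. So $T(W_n)=0$, and by \eqref{eq:Y} both coordinates of $Y_n$ equal
\[
-1+\frac{n^{-1/4}}{8\gamma}+O_P(n^{-1/2}).
\]
They lie in $[-1,1]$ with probability tending to one, and \eqref{eq:key} gives $P_n\to1$.
\end{proof}

\end{document}
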